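# Bohr–Sommerfeld quantization of the volume of space at every spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume spectrum of a four-valent node in loop gravity is known numerically to follow the Bohr–Sommerfeld spectrum of a Euclidean tetrahedron. We prove that, for all spins, each Bohr–Sommerfeld cell contains exactly one eigenvalue. We also determine the limiting error of the rule, the optimal rate at which the two spectra converge uniformly, and the volume gap.

---

In loop gravity, space is built from grains whose volume takes discrete values [1]. Bianchi and Haggard proposed that these values follow from the old quantum theory of a tetrahedron, and supported the proposal with a numerical comparison [2,3]. The agreement they found extends to spins of order one, where semiclassical arguments offer no guarantee.

In this letter we prove that the agreement holds for every choice of spins and every level, with an error of less than half a quantum of action. The proof rests on an exact mapping of the volume operator to a chain of harmonic segments whose lengths are classical angles.

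Earlier analytic work concerns limits or extreme eigenvalues. The eigenvalue problem has been studied as a discrete Schrödinger equation [4] and, at large volume, as an oscillator [5]. Bounds on the largest and smallest eigenvalues are given in [6]. Toeplitz theory yields rigorous Bohr–Sommerfeld asymptotics when generic spins are scaled up together [7]. The same operator occurs in the three-site $SL(2)$ spin chain, where matched WKB expansions produce Gamma-function phases and logarithmic level spacings [8]. The complex geometry of the volume orbits is developed in [9]. To our knowledge, none of these works controls all levels uniformly in the spins.

We first recall the two spectra and state four results. We then prove them in order, ending with the volume gap.

---

Set $\hbar=1$ and give the faces the areas $A_l=j_l+\frac12$. Let $r_1\le r_2$ be the numbers $|A_1-A_2|,|A_3-A_4|$, and let $r_3\le r_4$ be $A_1+A_2,\ A_3+A_4$. The space of shapes has canonical coordinates $q$ and $p=\|\vec A_1+\vec A_2\|\in[r_2,r_3]$. Its area is $2\pi d$, with $d=r_3-r_2$, and we assume $d\ge2$. The volume is $\frac{\sqrt2}{3}\sqrt{|H|}$, where [2]

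$$H=h(p)\sin q,\qquad h=\frac{\sqrt{P}}{4p},\qquad P=\prod_{i=1}^4(p^2-r_i^2).\tag{1}$$

For $0<E<\max h$, the *allowed* interval $(p_-,p_+)$ is the set where $h>E$. On it put $\theta=\arccos(E/h)$, and define

$$N(E)=\frac1\pi\int_{p_-}^{p_+}\theta\,dp,\qquad M(E)=\frac d2-N(E).\tag{2}$$

The Jacobi action of [2] is $S=\pi d+2\pi M$. The positive Bohr–Sommerfeld levels therefore satisfy $M(E_m)=m$, where $m=\frac{d-1}{2}-n>0$ and $n=0,1,\dots$ counts from the top.

In loop gravity, $H$ becomes $Q=\epsilon_{ijk}J_1^iJ_2^jJ_3^k$. We label the recoupling basis by the *sites* $s=r_2+\frac12,\dots,r_3-\frac12$, and call $p=r_2,r_2+1,\dots,r_3$ the *bonds*. With suitable phases, $Q$ is real symmetric and its only non-zero entries are [3,10]

$$Q_{p-1/2,\,p+1/2}=\frac{p\,h(p)}{2\sqrt{p^2-1/4}},\qquad r_2<p<r_3 .\tag{3}$$

Its spectrum is simple and symmetric about zero. Let $\lambda_m$ be the $(n+1)$-th largest eigenvalue, and put $v_m=\frac{\sqrt2}{3}\sqrt{\lambda_m}$ and $v_m^{\rm BS}=\frac{\sqrt2}{3}\sqrt{E_m}$.

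We also need

$$\alpha_1=\tfrac12(r_2+r_1),\qquad \alpha_2=\tfrac12(r_2-r_1),\qquad\alpha_3=\tfrac12(r_4-r_3).$$

One of these vanishes exactly when the four area vectors can be collinear. With $\sigma_i=\alpha_i+\frac12$ and $\sigma=\sum_i\sigma_i$, let

$$X^2=\big(\tfrac d2+\sigma\big)\prod_{i=1}^3\big(\tfrac d2+\sigma_i\big),\qquad Y^2=(d+\sigma)\,\sigma_1\sigma_2\sigma_3 .$$

Below, $C$ denotes absolute constants.

**(I)** *For all spins and all levels,*

$$|M(\lambda_m)-m|<\tfrac12 .\tag{4}$$

*Equivalently, each cell $2\pi k<S<2\pi(k+1)$, $k=0,\dots,d-1$, contains exactly one eigenvalue of $Q$.*

**(II)** *As $d\to\infty$, uniformly in the spins and the level,*

$$M(\lambda_m)=m+\frac1\pi\sum_{i=1}^3\gamma\Big(\alpha_i+\frac{\mathrm i\lambda_m}{2X}\Big)+o(1),\tag{5}$$

*where $\gamma(z)={\rm Im}\,[\log\Gamma(z+\frac12)-z\log z+z]$.*

**(III)** *For all spins and all levels,*

$$\Big|\frac{v_m}{v_m^{\rm BS}}-1\Big|\le C\min\Big(\frac1m,\ \frac{\log\log 2d}{\log d}\Big).\tag{6}$$

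*The second rate is attained by the lowest positive level for equal spins.*

**(IV)** *For all spins, the smallest non-zero volume is*

$$v_{\min}=\tfrac23\sqrt{m\,{\rm AGM}(X,Y)}\;e^{O(1/\log d)},\tag{7}$$

*where $m=1$ for odd $d$, $m=\frac12$ for even $d$, and AGM is the arithmetic-geometric mean. The implied constant is absolute.*

---

We begin with the shape of $h$. Put $x=p-r_2$, $\ell=\min(x,d-x)$ and $f=\log h$. Then

$$-f''=\tfrac12\sum_{\rho=\pm r_i}(p-\rho)^{-2}-p^{-2},$$

and the terms $\rho=\pm r_1$ outweigh $p^{-2}$. Hence

$$\frac1{2\ell^2}\le -f''\le\frac4{\ell^2},\qquad |f'''|\le\frac C{\ell^3}.\tag{8}$$

In $f'=\sum_i p/(p^2-r_i^2)-1/p$, the terms $i=1,2$ together with $-1/p$ lie between $1/(2x)$ and $1/x$. The other two lie between $-1/(d-x)$ and $-x/(d^2-x^2)$. Thus

$$\frac1{2x}-\frac1{d-x}\le f'\le\frac1x-\frac{x}{d^2-x^2}.\tag{9}$$

In particular $h/x$ decreases, $h/(d-x)$ increases, and $h$ peaks in $d/3\le x\le3d/4$.

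Write $g=\log(h/E)$, $\tau=h^2/E^2-1$ and $c=\cot\theta$. As functions of $g$, $\theta^2$ is increasing and concave, while $c$ is decreasing and convex. By (8), $\theta^2$ and $\theta$ are strictly concave on the allowed interval, and $c$ is convex there.

Next we rewrite the quantum problem. For a vector with components $\Psi_s=\sqrt s\,\psi_s$,

$$F(\psi):=\frac2E\langle\Psi,(E-Q)\Psi\rangle=\sum_s2s\,\psi_s^2-2\sum_p\frac{ph}{E}\,\psi_{p-1/2}\psi_{p+1/2}.\tag{10}$$

The eigenvalue equation says that two expressions for a flux agree:

$$y_s=(s+\tfrac12)\Big[\tfrac{h(s+1/2)}{E}\psi_{s+1}-\psi_s\Big]=(s-\tfrac12)\Big[\psi_s-\tfrac{h(s-1/2)}{E}\psi_{s-1}\Big].\tag{11}$$

Across an interior bond this gives

$$\binom{\psi}{y}_{p+1/2}=\frac Eh\begin{pmatrix}1&1/p\\-p\tau&1\end{pmatrix}\binom{\psi}{y}_{p-1/2}.\tag{12}$$

On an allowed bond, (12) rotates $(Z\psi,y)$ by the classical angle $\theta(p)$, where $Z=p\tan\theta$.

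We now perform a discrete Liouville transformation. For the continuous version, combined with Sturm comparison, see [11]. Normalizing a recurrence by Gamma functions is also a standard device [12]. What makes it effective here is that

$$16E^2Z^2=P-16E^2p^2$$

has only real roots. Indeed, as a quartic in $p^2$ it has the roots $p_\pm^2$, one root in $[0,r_1^2]$ and one above $r_4^2$. Six roots in $p$ therefore lie to the left of the allowed interval, and two to the right.

Let

$$B(x)=\sqrt2\,\frac{\Gamma(x/2+3/4)}{\Gamma(x/2+1/4)},\qquad x>-\tfrac12 .$$

This function is increasing and strictly log-concave, because the digamma function and its derivative are monotone. It satisfies $B(x-\frac12)B(x+\frac12)=x$. Hence $x<B(x)^2<x+\frac12$ for $x>0$. Define

$$G(s)=\frac1{4E}\prod_{\rho\le p_-}B(s-\rho)\prod_{\rho\ge p_+}B(\rho-s),$$

the products running over the eight roots with multiplicity. On the allowed interval,

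$$G(p-\tfrac12)\,G(p+\tfrac12)=Z(p)^2,\qquad G(p)>Z(p).\tag{13}$$

At a site between two allowed bonds, write $c_\pm=c(s\pm\frac12)$, and likewise $\theta_\pm$ and $Z_\pm$. Since $s/Z(s)=c(s)$, convexity gives the basic inequality

$$\kappa_s:=c_-+c_+-\frac{2s}{G(s)}>c_-+c_+-2c(s)\ge0.\tag{14}$$

Lay the allowed bonds end to end as segments of length $\theta(p)$. Extend any set of site values to the segments by solving $u''+u=0$. A segment with end values $u_0,u_1$ contributes

$$\frac{\cos\theta\,(u_0^2+u_1^2)-2u_0u_1}{\sin\theta}\tag{15}$$

to $\int(u'^2-u^2)$, and this is the minimum for those end values. If $\psi$ is an eigenvector, (13) shows that the derivative of $u=\sqrt G\,\psi$ jumps by $-\kappa_su_s$ at the site $s$.

---

We prove (I) in the form $n<N(E)<n+1$, where $E=\lambda_m$.

*The upper bound.* Suppose $N\ge n+1$. Since $\theta<\pi/2$, the allowed interval contains at least two sites. Keep these sites and the bonds between them. If $s_1$ is the first site, attach to it a segment of length $\theta_*=\int_{p_-}^{s_1}\theta$, with $u=0$ at the outer end. Do the same on the right. By concavity of $\theta$, the total length is at least $\pi N$.

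With $a=s_1-p_-\le1$, concavity also gives $\theta_*\le a\,\theta(s_1-\frac a2)$. Convexity of the tangent and of $c$ then yields

$$\cot\theta_*\ge\frac{c(s_1-\frac a2)}{a}\ge\frac{c(s_1)}a+c(s_1)-c(s_1+\tfrac12)\ge2c(s_1)-c(s_1+\tfrac12).$$

So (14) extends to the two end sites. Comparing (10) with (15), we get $F(\psi)<\int(u'^2-u^2)$ for every non-zero $\psi$ supported on the retained sites.

On an interval of length at least $(n+1)\pi$, the Dirichlet form $\int(u'^2-u^2)$ is non-positive on a space of dimension $n+1$. Passing to site values does not raise the form. It is also injective on this space, since each segment is shorter than $\pi$. Thus $Q$ has $n+1$ eigenvalues above $E$, a contradiction.

*The lower bound.* Let $\psi$ be the eigenvector, which has exactly $n$ sign changes. At the first site $y/\psi=r_2\ge0$. By induction with (11), $|\psi|$ is non-decreasing through the left forbidden region, and after each forbidden bond $p$,

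$$y/\psi\ge p\,|\tau(p)|.\tag{16}$$

The mirror statement holds on the right, starting from $y/\psi=-r_3$. These signs are incompatible unless some bond is allowed. Hence $N>0$, which settles $n=0$.

Let $n\ge1$. On the chain, $\psi$ has $n$ zeros and $y=Z\psi'$. By Rolle's theorem and the signs at the ends, $y$ has at least $n+1$ zeros. So does the extension of $w=y/\sqrt G$, whose site values have the same signs.

Eliminating $\psi$ from (12) and using (13) gives

$$\frac{w_{s-1}}{\sin\theta_-}+\frac{w_{s+1}}{\sin\theta_+}=G(s)\Big(\frac{c_-}{Z_-}+\frac{c_+}{Z_+}\Big)w_s .\tag{17}$$

By Cauchy–Schwarz and (14), the coefficient on the right is at least $G(c_-+c_+)^2/(2s)\ge c_-+c_+$. Hence $w'$ jumps by non-negative multiples of $w$. Between consecutive zeros we then have $\int(w'^2-w^2)\le0$, so the zeros are at least $\pi$ apart. Therefore

$$\Theta:=\sum_{p\ \rm allowed}\theta(p)\ge n\pi+\epsilon_L+\epsilon_R,\tag{18}$$

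where $\epsilon_{L,R}$ are the distances from the ends of the chain to the nearest zeros of $w$. In particular, at least three bonds are allowed.

At either end, let $p_1$ be the outermost allowed bond and $p_0$ its forbidden neighbor. Let $a\in(0,1]$ be the distance from $p_1$ to the turning point, and put $\theta_1=\theta(p_1)$ and $\mu=\frac12-\frac23a$. Concavity of $\theta^2$ bounds the integral over this end piece below by $\frac23a\theta_1$. The trapezoid rule for the rest gives

$$\pi N>\Theta-(\mu\theta_1)_L-(\mu\theta_1)_R .\tag{19}$$

It remains to gain $\mu\theta_1$ in (18) at each end. We may assume $a<\frac34$, since otherwise $\mu\le0$.

*The ends.* Let $t^2$ be the ratio of $G$ at the outer and inner sites of $p_1$. The function $D(x)=B(x+\frac12)/B(x-\frac12)$ decreases and satisfies

$$D(x)>1+\frac1{2x},\quad D(x)D(x+1)=1+\frac1x,\quad D(1)=\frac\pi2,\quad D(2)=\frac4\pi .$$

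Each root $\rho$ beyond the opposite turning point contributes $D(|p_1-\rho|)<4/\pi$ to $t^2$. Each remaining root contributes $1/D<1$, and the adjacent turning point contributes less than $3/5$. So $t^2<\frac35(4/\pi)^2<1$ on the left, and $t^2<\frac35(4/\pi)^6<4$ on the right.

First let $p_0>0$. We claim $\epsilon\ge\mu\theta_1$, which is clear unless the zero of $w$ lies in the outermost segment. In that case $y$ also vanishes there, at a distance $\epsilon'$ from the end, and

$$\cot\epsilon-\cot\theta_1=t\,(\cot\epsilon'-\cot\theta_1),\qquad\tan\epsilon'=\Big|\frac{y}{Z\psi}\Big|_{\rm end}.$$

Thus $\cot\epsilon\le\max(1,t)\cot\epsilon'$. By (16),

$$\tan\epsilon\,\tan\theta_1\ge b\,|\tau(p_0)|,\qquad b=\frac{p_0}{p_1\max(1,t)} .$$

Since $\tan\mu\theta_1\le2\mu\tan(\theta_1/2)$, it suffices to show

$$(1-\tfrac43a)(\sec\theta_1-1)\le b\,|\tau(p_0)| .\tag{20}$$

Let $k$ be the distance from $p_1$ to the pole $r_2$ or $r_3$ on its side. By (9), $\sec\theta_1\le k/(k-a)$.

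If $k=1$, then $|\tau(p_0)|=1$ and $b\ge\frac13$. Inequality (20) then follows from $(2a-1)^2\ge0$.

If $k\ge2$, then $b\ge\frac12$. With $g_1=\log\sec\theta_1$, concavity of $g$ gives $|\tau(p_0)|\ge1-e^{-2g_1(1-a)/a}$. This bound is concave in $g_1$, the left side of (20) is convex, and both vanish at zero. It is therefore enough to check $e^{g_1}=2/(2-a)$, where $g_1\ge a/2$. There the right side is at least $\frac12(1-e^{a-1})\ge\frac14(1-a)$, and (20) follows from $19a^2-21a+6>0$.

Finally let $p_0=0$. Then $r_1=r_2=0$, $p_1=1$, and $w$ vanishes at the left end. Write $c_1=c(1)$ and $c_2=c(2)$. Using $G(\frac32)=1/(tc_1)$ and (17), we find just beyond the site $\frac32$

$$\frac{w'}w=:\cot\chi=G(\tfrac32)\Big(c_1^2+\frac{c_2^2}2\Big)-c_2\ge c_1\Big(\frac1t-\frac t2\Big).$$

Replacing the first segment and its jump by a segment of length $\chi$ leaves the other zeros unchanged. So (18) holds with $\theta_1-\chi$ in place of $\epsilon_L$, and we need $\chi\le(1-\mu)\theta_1$. Convexity of the cotangent gives

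$$\cot\big((1-\mu)\theta_1\big)\le c_1(1+2\mu\sec\theta_1)\le c_1\Big(2-\frac a{3(1-a)}\Big).\tag{21}$$

The roots are $0,0,\pm(1-a)$ and two pairs $\pm\rho$ with $\rho>3$. Hence

$$t^{-2}=D(1)^2D(a)D(2-a)\prod_\rho(1-\rho^{-2})>1.9\Big(1+\frac5{4a(2-a)}\Big).$$

For $a\le\frac13$ this exceeds $6$, so $1/t-t/2>2$. For $\frac13<a<\frac34$ it exceeds $4.4$, so $1/t-t/2>\frac{11}6$. In both cases $\cot\chi$ exceeds the right side of (21). Together with (18) and (19), this proves (I). ∎

---

We turn to (II). Binet's formula, in its half-integer form, gives

$$\gamma(\alpha+\mathrm i\delta)=\int_0^\infty e^{-\alpha t}\Big(\frac1{t^2}-\frac1{2t\sinh(t/2)}\Big)\sin\delta t\;dt .$$

The bracket is positive and decreasing, with integral $\frac12\log2$. Hence $0<\gamma\le\frac12\log2$ for $\delta>0$. Also $\gamma(z)\to0$ as $|z|\to\infty$, by Stirling's formula.

Put $E=\lambda_m$, $\delta=E/(2X)$, $z_i=\alpha_i+\mathrm i\delta$ and $\gamma_i=\gamma(z_i)$. Since $\frac32\log2<\frac\pi2$, result (I) reduces (II) to showing

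$$\pi N+\frac\pi2+\sum_i\gamma_i\to0\pmod\pi\tag{22}$$

along every sequence with $d\to\infty$. We pass to subsequences freely. In particular, each of $n,\alpha_1,\alpha_2,\alpha_3$ is constant or diverges, and the distances from the turning points to the poles converge in $[0,\infty]$.

Near the left pole, at fixed $x$, (1) has three possible limits:

$$\frac h{2X}\to\frac{\sqrt{x(x+2\alpha_1)(x+2\alpha_2)(x+2\alpha_1+2\alpha_2)}}{2(x+\alpha_1+\alpha_2)},\qquad\frac h{2X}\to\sqrt{x(x+2\alpha_2)},\qquad\frac{h(x)}{h(1)}\to\sqrt x .\tag{23}$$

They occur when two, one or none of $\alpha_1\ge\alpha_2$ stay bounded. At the right pole the last two occur, with $d-x$ and $\alpha_3$ in place of $x$ and $\alpha_2$. Consequently, if a turning point recedes from its pole, the corresponding $\gamma_i$ tend to zero: either $\alpha_i$ or $\delta$ diverges.

Away from the poles we use a continuum limit. Suppose that $L\to\infty$, $L/\ell(x_0)\to0$, and $L^2\tau(x_0+Lt)\to W(t)$ locally uniformly. Then (12) is an Euler scheme for $U''+WU=0$. After normalization, $(\psi,Ly/p)$ converges to a non-zero solution $(U,U')$. This solution is bounded in the forbidden regions, because $|\psi|$ decreases outward there.

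*Bounded $n$.* By (8), $N\ge d\min(\max g,1)/C$, so (I) gives $\max g=O(1/d)$. Take $x_0$ at the peak of $h$ and $L=\sqrt d$. Then $W=w_0-w_1t^2$ with $w_1>0$. A bounded solution exists only if $w_0/(2\sqrt{w_1})\in\mathbb Z+\frac12$, and this number is $\lim N$. Both turning points recede from the poles, so (22) follows.

*Diverging $n$: the edges.* Fix a large $K$, and let $s_K$ be the first site with $\int_{p_-}^{s}\theta\ge K$. Define a phase $\chi$ at $s_K$ by $\cot\chi=y/(Z\psi)$, with $Z$ taken on the next bond. We claim

$$\chi\equiv\int_{p_-}^{s_K}\theta+\frac\pi4+\gamma_1+\gamma_2+o(1)\pmod\pi,\tag{24}$$

where the limit along the sequence is taken first and $K\to\infty$ afterwards.

Suppose $x_-=p_--r_2\to\infty$, and put $\ell_0=\ell(x_-)$ and $L=(2f'(x_-))^{-1/3}$. By (9), $\ell_0$ and $L$ diverge. Moreover $L^2/\ell_0\to0$. Otherwise $f'(x_-)=O(\ell_0^{-3/2})$, and (8) would give $p_+-p_-=O(\ell_0^{1/2})$ and $\theta=O(\ell_0^{-1/2})$, making $N$ bounded. Hence $W=t$ and $U\propto{\rm Ai}(-t)$. The Airy phase $\frac23t^{3/2}+\frac\pi4$ gives (24).

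Suppose instead that $x_-$ stays bounded. Index the sites by $k=x-\frac12$. In the three cases of (23), the recurrence (3) tends to that of the orthonormal symmetric continuous Hahn, Meixner–Pollaczek and Hermite polynomials. At fixed argument and large degree these behave as [13]

$$\Psi_k=C_k\big[\cos(k\pi/2-\Xi_k)+o(1)\big],\qquad C_{k+1}/C_k\to1,$$

where, respectively,

$$\Xi_k=2\delta\log k-\sum_{i=1,2}\arg\Gamma(\sigma_i+\mathrm i\delta),\qquad\delta\log2k-\arg\Gamma(\sigma_2+\mathrm i\delta),\qquad2\sqrt{kx_-}\,.\tag{25}$$

The first is Wilson's formula, with parameters $(\sigma_1,\sigma_2,0,\frac12)$ or $(\sigma_1,\sigma_2,\frac12,1)$ according to the parity of $k$.

The classical counterpart of $\Xi_k$ is $\int_0^x(\frac\pi2-\theta)$, with $\theta=0$ in the forbidden region. In the Hermite case it equals $2\sqrt{xx_-}+o(1)$. In the other two cases its $\delta$-derivative is an elementary integral, equal up to $o(1)$ to

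$$2\log x-\log|z_1z_2|\qquad\text{or}\qquad\log2x-\log|z_2| .$$

Integrating from $\delta=0$ reproduces (25), with each $\arg\Gamma$ replaced by ${\rm Im}(z_i\log z_i-z_i)$. The difference is $\gamma_1+\gamma_2$, which proves (24). The mirror statement holds on the right, with $\gamma_3$.

*Diverging $n$: the bulk.* Let $R=s_K-p_-$. By concavity of $\theta$, the site $s_K$ eventually lies in the left half of the allowed interval, and $R\,\theta(s_K)\ge K/2$. Also $\theta\ge\theta(s_K)/2$ from $s_K$ to the midpoint.

At distance $\varrho$ from the nearer turning point, the factorization of $Z^2$ and Stirling's formula give $G/Z=1+O(\varrho^{-2})$ and $c''=O(c\varrho^{-2})$. Thus $\kappa_s=O(\theta^{-1}\varrho^{-2})$. The sum of the $\kappa_s$ between $s_K$ and its counterpart on the right is therefore $O(1/K)$.

The angle ${\rm arccot}(u'/u)$ advances by $\theta(p)$ on each segment and jumps by at most $\kappa_s$ at each site. At $s_K$ it differs from $\chi$ by $O((1+c)/R)=O(1/K)$. Replacing $\sum\theta(p)$ by the integral costs at most the decrease of $\theta'$ across this range, again $O(1/K)$. Matching the two edge phases and letting $K\to\infty$ gives (22). ∎

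Equation (5) locates the error of the rule. If $d$ and all the $\alpha_i$ diverge, at any relative rates, the error vanishes for all levels at once. For equal spins, the levels with $\lambda_m$ of order $d^2$ remain displaced by a finite fraction of a cell, so the $\frac12$ in (4) cannot be replaced by $o(1)$. Since $\gamma>0$, the limiting correction raises the volume. This is the sign seen in the table of [2].

---

For (III) we need finer control of the lowest levels. Regard $h$ as a function of $x$, and put

$$\eta=\max\Big(\frac1{h(\frac12)},\frac1{h(d-\frac12)}\Big),\qquad I=\int_{1/2}^{d-1/2}\frac{dx}h,\qquad\Lambda=\eta E .$$

The function $1/h$ is convex. Together with (9), this gives

$$\frac1h\le\eta\min(1,C\ell^{-1/2})\ \ (\ell\ge\tfrac12),\qquad\frac1h\le\frac\eta{2\ell}\ \ (\ell\le\tfrac12),\qquad I\ge\frac\eta2\log(2d-1).\tag{26}$$

Since $\pi M=\int_0^d\arcsin\min(1,E/h)\,dx$, it follows that

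$$\pi M\ge\min(1,\Lambda)\,\frac I\eta,\qquad\pi M=EI+O\Big(\Lambda\log\frac1\Lambda\Big)\quad(\Lambda\le\tfrac12).\tag{27}$$

Now let $E=\lambda_m$ with $\Lambda\le\frac12$, and define

$$\omega_s=\frac1{4s}\prod_{i=1}^4B(|s-r_i|)\,B(s+r_i).$$

The entry (3) equals $\frac12\sqrt{\omega_{p-1/2}\omega_{p+1/2}}$, and $h\le\omega\le h\,(1+\frac1{2\ell})^4$. The eigenvalue equation for $\phi_s=\sqrt{\omega_s}\,\Psi_s$ becomes

$$\phi_{s+1}+\phi_{s-1}=2\cos\vartheta_s\,\phi_s,\qquad\cos\vartheta_s=E/\omega_s,$$

with $\phi=0$ beyond the ends. By (26), $\sum_s|1/\omega-1/h|\le C\eta$. Hence $\vartheta$ has total variation $O(\Lambda)$, and $\sum_s(\frac\pi2-\vartheta_s)=EI+O(\Lambda)$.

The numbers $\zeta_s=\phi_{s+1}-e^{-\mathrm i\vartheta_s}\phi_s$ obey

$$\zeta_s=e^{\mathrm i\vartheta_s}\zeta_{s-1}\big[1+O(|\vartheta_s-\vartheta_{s-1}|)\big].$$

At the first site $\zeta$ is a real multiple of $e^{\mathrm i\vartheta}$, and at the last site of $e^{-\mathrm i\vartheta}$. Therefore $EI\equiv\pi m+O(\Lambda)$ modulo $\pi$. For $\Lambda$ below an absolute constant, (I) and (27) fix the multiple of $\pi$:

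$$\lambda_mI=\pi m+O(\Lambda),\qquad M(\lambda_m)-m=O\Big(\Lambda\log\frac1\Lambda\Big).\tag{28}$$

By (4), (26) and (27), $\min(1,\Lambda)\le Cm/\log d$. If $m$ is below a small multiple of $\log d$, then (28) applies and gives $|M/m-1|\le C\log\log2d/\log d$. For larger $m$ the same bound follows from (4). At every level, (4) also gives $|M/m-1|<1/(2m)$.

To convert these bounds into volumes we show that $M\le CEM'$. We have

$$\pi EM'=\int c\,dp,\qquad\pi M\le\int c\,dp+\frac\pi2\big[(p_--r_2)+(r_3-p_+)\big].$$

Given the position of the peak, it suffices to prove $\int c\ge\ell_0/C$, where $\ell_0$ is the value of $\ell$ at either turning point. Within $\ell_0/2$ of that point, $|f'|\le2/\ell_0$ and $|f''|\le16/\ell_0^2$.

If $p_+-p_-\ge\ell_0/2$, then $c\ge\cos\theta\ge1/e$ on a stretch of length $\ell_0/2$. Otherwise $g\le8(p-p_-)(p_+-p)/\ell_0^2\le\frac12$. Then $\tau\le4g$, and $\int c\ge\pi\ell_0/\sqrt{32}$.

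It follows that $|\log(\lambda_m/E_m)|\le C|\log(M(\lambda_m)/m)|$. Since $0<M/m<2$, this proves (6).

For equal spins, $h=x(d^2-x^2)/4$ and $I=d^{-2}(6\log d+O(1))$. Integrating near the two poles gives, for $E\le d^2/C$,

$$\pi M(E)=\frac{6E}{d^2}\Big[\log d+\log\frac{d^2}E+O(1)\Big].$$

Comparing this with (28) at the lowest positive level, we find

$$\frac{v_m}{v_m^{\rm BS}}=1+\frac{\log\log d+O(1)}{2\log d}.$$

So the rate in (6) is optimal. ∎

---

The volume gap now follows. For large $d$, (26) and (28) give $\lambda_m=(\pi m/I)\,[1+O(1/\log d)]$ at the lowest positive level.

Let $\tilde h(x)$ be the profile with the same $d$ and with each $\alpha_i$ replaced by $\sigma_i$. Every linear factor in (1) is at least $\ell$ and changes by at most $3$. Hence $h/\tilde h=1+O(1/\ell)$ for $\ell\ge\frac12$. For $\ell\le\frac12$, only one factor of $\tilde h^2$ can be smaller than one, so $1/\tilde h\le C\eta\,\ell^{-1/2}$. With (26), we obtain $\int_0^ddx/\tilde h=I+O(\eta)$.

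This integral is a complete elliptic period of the kind computed in [3]. For any profile (1), the substitution $p^2$ and Gauss's formula give

$$\int_{r_2}^{r_3}\frac{dp}h=\frac{2\pi}{{\rm AGM}\Big(\sqrt{(r_4^2-r_2^2)(r_3^2-r_1^2)},\ \sqrt{(r_4^2-r_3^2)(r_2^2-r_1^2)}\Big)} .$$

For $\tilde h$ the two arguments are $4X$ and $4Y$. Thus $\lambda_m=2m\,{\rm AGM}(X,Y)\,[1+O(1/\log d)]$, which is (7) for large $d$.

For bounded $d$, (9) makes all the entries (3), and also ${\rm AGM}(X,Y)$, comparable to $1/\eta$. The spectrum is simple and symmetric, so by compactness the smallest positive eigenvalue is comparable to $1/\eta$ too. This completes the proof of (IV). ∎

Equation (7) confirms the parity factors $\frac23$ and $\frac{\sqrt2}3$ of the gap estimate in [2]. It replaces the quantity $\sqrt{A_1A_2A_3A_4}$ in that estimate by ${\rm AGM}(X,Y)$, and it covers degenerate phase spaces without separate treatment. For equal spins it gives

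$$v_{\min}\sim\frac d3\sqrt{\frac{\pi m}{3\log d}}\,.$$

The Bohr–Sommerfeld description of a four-valent grain of space is therefore valid down to spin $\frac12$. Some questions remain open. We have not evaluated the constants in (6) and (7), nor a rate in (5). The data of [2] suggest that $v_m>v_m^{\rm BS}$ at all finite spins, and that the constant in (4) can be lowered. At higher valence there is in general no three-term recurrence, and a different argument will be needed.

---

[1] C. Rovelli and L. Smolin, Nucl. Phys. B **442**, 593 (1995); A. Ashtekar and J. Lewandowski, Adv. Theor. Math. Phys. **1**, 388 (1997).

[2] E. Bianchi and H. M. Haggard, Phys. Rev. Lett. **107**, 011301 (2011), arXiv:1102.5439.

[3] E. Bianchi and H. M. Haggard, Phys. Rev. D **86**, 124010 (2012), arXiv:1208.2228.

[4] V. Aquilanti, D. Marinelli and A. Marzuoli, arXiv:1301.1949.

[5] J. Schliemann, arXiv:1307.5979 and arXiv:1408.6646.

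[6] J. Brunnemann and T. Thiemann, arXiv:gr-qc/0405060; J. Brunnemann and D. Rideout, arXiv:0706.0382.

[7] L. Charles, arXiv:0806.1585 and arXiv:math/0602167.

[8] V. M. Braun, S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, arXiv:hep-ph/9902375.

[9] S. Antu, C. F. Doran, H. M. Haggard and E. Pichon-Pharabod, arXiv:2612.39199.

[10] A. Chakrabarti, Ann. Inst. H. Poincaré A **1**, 301 (1964); J.-M. Lévy-Leblond and M. Lévy-Nahas, J. Math. Phys. **6**, 1372 (1965).

[11] E. Makai, Acta Math. Acad. Sci. Hungar. **3**, 165 (1952).

[12] Z. Wang and R. Wong, Numer. Math. **94**, 147 (2003); L.-H. Cao, Y.-T. Li and Y. Lin, arXiv:1906.03521.

[13] J. A. Wilson, J. Approx. Theory **66**, 58 (1991); M. E. H. Ismail, *Classical and Quantum Orthogonal Polynomials in One Variable* (Cambridge University Press, 2005); G. Szegő, *Orthogonal Polynomials* (AMS, 1975), §8.22.
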